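# A short proof of the Horn recursion by iterating filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a product of Schubert classes on a Grassmannian is nonzero if and only if the Horn inequalities hold, for any number of factors and in any degree. Sufficiency follows from two lemmas of linear algebra. The first says that the inequalities force an explicit increasing sequence of filtrations of $\mathbb C^r$ to stop. The second reads Littlewood–Richardson tableaux off the filtration at which it stops. The proof uses no tangent spaces, no induction on the rank, no invariant theory and no honeycombs.

## 1. Introduction

### The theorem

Fix $1\le r<n$ and $s\ge1$, and put $q=n-r$. We follow the conventions of Purbhoo [P]. Let $\Lambda(r,q)$ be the set of integer sequences $\lambda=(0\le\lambda_1\le\dots\le\lambda_r\le q)$. For a complete flag $E$ in $\mathbb C^n$, the Schubert variety
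$$\Omega_\lambda(E)=\{W\in Gr(r,n):\ \dim (W\cap E_{\lambda_a+a})\ge a\text{ for }1\le a\le r\}$$
has dimension $|\lambda|=\sum_a\lambda_a$. Its cohomology class is denoted $S^\lambda$.

**Theorem (generalised Horn conjecture).** *Let $\lambda^1,\dots,\lambda^s\in\Lambda(r,q)$. Then $S^{\lambda^1}\cdots S^{\lambda^s}\ne0$ in $H^*(Gr(r,n))$ if and only if*
$$\sum_{i=1}^s\sum_{k=1}^d\lambda^i_{\mu^i_k+k}\ \ge\ (s-1)\,d\,q \tag{H}$$
*for every $1\le d\le r$ and all $\mu^1,\dots,\mu^s\in\Lambda(d,r-d)$ with $S^{\mu^1}\cdots S^{\mu^s}\neq0$ in $H^*(Gr(d,r))$.*

### Previous proofs

The theorem is the Schubert calculus form of Horn's conjecture [Ho]. Necessity of (H) is easy. Sufficiency has been obtained along four main routes.

1. **Honeycombs.** Klyachko [Kly] reduced the problem, by geometric invariant theory, to the saturation property of Littlewood–Richardson coefficients. Knutson and Tao [KT] proved saturation by showing that certain extremal honeycombs are integral; see also [Bu, KTW]. Moitra, Postnikov and Woodruff [MPW] recently simplified the saturation step.

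2. **Quivers.** Derksen and Weyman [DW] deduced saturation from the theory of semi-invariants and Schofield's theory of general representations [Sc]. See also [CG, BaVW].

3. **Tangent spaces.** Belkale [B2] proved the theorem in the form above. He studies the kernel of a general tangent vector to an intersection of Schubert varieties. He must control the genericity of the flags induced on that kernel, and he then argues by induction. The proof was streamlined by Purbhoo [P], Sherman [Sh], and Berline, Vergne and Walter [BeVW]. These are the most direct proofs of the statement known to me.

4. **Buildings.** Kapovich, Leeb and Millson [KLM1, KLM2] reproved saturation. They turn a semistable configuration of flags into a closed polygon by a fixed point theorem in nonpositive curvature. They then transfer the polygon to a discrete Euclidean building, move its vertices to vertices of the building, and pass to representations.

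### What is new

The theorem is known, and the contribution of this paper is a shorter and more elementary proof. Its outline, from semistable flags to a fixed point to a nonzero coefficient, is that of route 4. The new step replaces all the geometry of that route by a monotone iteration on integer filtrations of a single vector space. One degree identity, applied to the space and to a quotient, shows that **the eventual growth rate of the iteration is the amount by which a particular subspace violates its Horn inequality** (Lemma 1).

This removes the hard steps of the earlier proofs.

- Everything is integral from the start, so there is no passage from a real solution to an integral one.
- Lemma 1 holds for arbitrary flags, so no induced flag has to be shown generic.
- Neither the theorem for smaller $r$ nor the saturation theorem is used.

Several ingredients have a history. Lemma 1 is an analogue, for several filtrations, of Laffaille's theorem on adapted lattices in weakly admissible filtered isocrystals [L]; see also [FR]. Faltings [Fa] used related ideas for tensor products of filtered spaces. The operation $*$ below is the usual addition of filtrations; see [C]. Lemma 2 is the easy half, due to Green, of the Hall–Green–Klein theorem on types of submodules [M, Ch. II, §3]. The necessity argument is the standard one; compare [BeVW, §2]. Both lemmas and the necessity argument are proved in full here.

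Unlike route 3, we use the Littlewood–Richardson rule, and we do not recover Belkale's additional transversality theorem in positive characteristic.

### Standard facts used

Besides elementary linear algebra, the proof uses two textbook facts.

**(K) Kleiman's theorem** [Kl]. If a product of Schubert classes is nonzero, the corresponding Schubert varieties meet for every choice of flags. For *generic* flags, meaning those in a suitable dense open set of $s$-tuples, the converse holds. There are only finitely many Schubert problems with $s$ factors in a given vector space, so one open set serves for all of them.

**(LR) The Littlewood–Richardson rule** [Fu, §§5.2, 6.2, 9.4]. Write $\mathbf s_\nu$ for the Schur function of a (weakly decreasing) partition $\nu$. The coefficient of $\mathbf s_\nu$ in $\mathbf s_\alpha\mathbf s_\beta$ is the number of semistandard tableaux of shape $\nu/\alpha$ and content $\beta$ that satisfy the lattice condition
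$$g(j+1,c+1)\le g(j,c)\qquad(j\ge1,\ c\ge0).$$
Here $g(j,c)$ is the number of entries $j$ in the first $c$ rows.

For $\lambda\in\Lambda(r,q)$ define a partition $\gamma(\lambda)$ by
$$\gamma(\lambda)_c=\#\{a:\ q-\lambda_a\ge c\}\qquad(c\ge1).$$
The partitions obtained are exactly those with at most $q$ parts, each at most $r$. There is a ring homomorphism from symmetric functions to $H^*(Gr(r,n))$ sending $\mathbf s_{\gamma(\lambda)}$ to the basis element $S^\lambda$, and all other Schur functions to $0$. (This is the usual homomorphism composed with transposition of partitions.)

## 2. Filtrations

Let $V$ be a vector space of dimension $r$. A *chain* in $V$ is a sequence of subspaces $A=(A_m)_{m\in\mathbb Z}$ with $A_m\supseteq A_{m+1}$ and $A_m=V$ for $m\ll0$. It is a *filtration* if also $A_m=0$ for $m\gg0$. Inclusions and sums of chains are taken term by term.

Every filtration $A$ has an *adapted basis* $v_1,\dots,v_r$ with integer *weights* $a_1,\dots,a_r$, meaning that $A_m=\operatorname{span}\{v_j:a_j\ge m\}$. Any two filtrations have a common adapted basis, since any two flags do. The *degree* of $A$ is the sum of its weights:
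$$\deg A=\sum_{m>0}\dim A_m-\sum_{m\le0}\operatorname{codim}A_m .$$
For filtrations $A\subseteq B$ we have $\deg B-\deg A=\sum_m\dim (B_m/A_m)$, which vanishes only if $A=B$.

We use two operations on chains. Both preserve inclusions.

The *shift* is $(tA)_m=A_{m+1}$. It lowers all weights of a filtration by $1$. For any filtrations $A$ and $B$, we have $t^cB\subseteq A$ when $c$ is large.

For a filtration $F$ with $F_0=V$ and a chain $A$, put
$$(F*A)_m=\sum_{c\ge0}F_c\cap A_{m-c}.$$
The sum is finite, and the term $c=0$ shows that $F*A\supseteq A$. Suppose that $A$ is a filtration, and take a basis adapted to both $F$ and $A$, with weights $f_j\ge0$ and $a_j$. The formula shows that $F*A$ has weights $f_j+a_j$ in this basis. Hence
$$\deg(F*A)=\deg F+\deg A. \tag{1}$$

## 3. The iteration

Let $F^1,\dots,F^s$ be filtrations of $V$ with $F^i_0=V$. For a chain $A$ and a subspace $U\subseteq V$, define
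$$TA=t^q\bigl(F^s*(\cdots*(F^1*A)\cdots)\bigr),\qquad 
\delta(U)=\sum_{i=1}^s\sum_{c\ge1}\dim(F^i_c\cap U)-q\dim U .$$

**Lemma 1.** *If $\delta(U)\le0$ for every subspace $U\subseteq V$, then there is a filtration $A$ with $TA\subseteq A$.*

*Proof.* Let $I$ be the filtration with all weights $0$. For a chain $X$, put $\operatorname{neg}X=\sum_{m\le0}\operatorname{codim}X_m$. The chain $I+X$ is obtained from $X$ by replacing $X_m$ with $V$ for all $m\le0$. By (1), every filtration $A$ satisfies $\deg TA=\deg A+\delta(V)$. Therefore
$$\deg(I+TA)-\deg A=\delta(V)+\operatorname{neg}(TA). \tag{2}$$

Define filtrations
$$A^0=I,\qquad A^{k+1}=I+TA^k .$$
Since $T$ preserves inclusions, $A^0\subseteq A^1\subseteq\cdots$. For each $m$, the subspaces $A^k_m$ are eventually equal to a subspace $B_m$, and these form a chain $B$.

Each term of $TA$ depends on finitely many terms of $A$. So for each $m$ we have $(TA^k)_m=(TB)_m$ for large $k$, and hence $B=I+TB$. Only the finitely many $m\le0$ with $(TA^0)_m\ne V$ can contribute to $\operatorname{neg}(TA^k)$ or $\operatorname{neg}(TB)$. Thus (2) gives
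$$\deg A^{k+1}-\deg A^k=\delta(V)+\operatorname{neg}(TB)\qquad\text{for large }k. \tag{3}$$

Let $U=\bigcap_mB_m$, and use bars for images in $V/U$. Since $B_m=U$ for large $m$, the chain $\bar B$ is a filtration of $V/U$. Let $\bar T$ be the operator on chains in $V/U$ defined by $\bar F^1,\dots,\bar F^s$.

If all terms of a chain $X$ contain $U$, then so do all terms of $F^i*X$. Moreover $\overline{F^i_c\cap X_m}=\bar F^i_c\cap\bar X_m$, so $\overline{F^i*X}=\bar F^i*\bar X$. It follows that all terms of $TB$ contain $U$ and that $\overline{TB}=\bar T\bar B$. Consequently
$$\bar B=\bar I+\bar T\bar B,\qquad \operatorname{neg}(\bar T\bar B)=\operatorname{neg}(TB).$$

Now apply (2) to the filtration $\bar B$ of $V/U$. The left side is $0$. The constant $\delta(V)$ is replaced by $\delta(V)-\delta(U)$, because $\dim\bar F^i_c=\dim F^i_c-\dim(F^i_c\cap U)$. We obtain
$$0=\delta(V)-\delta(U)+\operatorname{neg}(TB). \tag{4}$$

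Subtracting (4) from (3) gives, for large $k$,
$$\deg A^{k+1}-\deg A^k=\delta(U)\le0 .$$
Since $A^k\subseteq A^{k+1}$, the two filtrations are equal. Thus $TA^k\subseteq A^k$. ∎

## 4. Three filtrations give a tableau

For filtrations $X,Y$ of $V$, put
$$e(X,Y)=\deg(X+Y)-\deg(X+tY)=\sum_m\dim\frac{X_m+Y_m}{X_m+Y_{m+1}} .$$
The $m$-th space on the right is a quotient of $Y_m/Y_{m+1}$, so $0\le e(X,Y)\le r$. Enlarging $X$ replaces this space by a further quotient. Also $e(tX,tY)=e(X,Y)$. Hence
$$e(X',Y)\le e(X,Y)\quad\text{if }X'\supseteq X, \tag{5}$$
$$e(X',tY)\le e(X,Y)\quad\text{if }X'\supseteq tX. \tag{6}$$

For filtrations $A\subseteq B$, define the *type* $[B:A]$ by
$$[B:A]_c=e(A,t^{c-1}B)\qquad(c\ge1).$$
This sequence is weakly decreasing by (6), and it vanishes as soon as $t^{c-1}B\subseteq A$. So it is a partition with parts at most $r$.

For example, let $B=F*A$. In the basis used for (1), the filtration $A+t^cB$ has weights $a_j+\max(f_j-c,0)$. Therefore
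$$[F*A:A]_c=\#\{j:f_j\ge c\}=\dim F_c. \tag{7}$$

**Lemma 2.** *If $A\subseteq B\subseteq C$ are filtrations, then $\mathbf s_{[C:A]}$ occurs in $\mathbf s_{[C:B]}\,\mathbf s_{[B:A]}$.*

*Proof.* For $j\ge0$ let $\nu^j=[C:A+t^jB]$, so that
$$\nu^j_c=e(A+t^jB,\ t^{c-1}C).$$
Then $\nu^0=[C:B]$, and $\nu^j=[C:A]$ for large $j$. By (6) and (5),
$$\nu^j_{c+1}\le\nu^{j-1}_c\le\nu^j_c\qquad(j,c\ge1).$$
So each $\nu^j/\nu^{j-1}$ is a horizontal strip. Filling it with the entry $j$ produces a semistandard tableau of shape $[C:A]/[C:B]$.

By telescoping, the first $c$ rows of $\nu^j$ contain $\deg C-\deg(A+t^jB+t^cC)$ boxes. The number of entries $j$ in the first $c\ge0$ rows of the tableau is therefore
$$g(j,c)=e(A+t^cC,\ t^{j-1}B).$$
For large $c$ this equals $[B:A]_j$, so the content is $[B:A]$. By (6), $g(j+1,c+1)\le g(j,c)$, which is the lattice condition. Now apply (LR). ∎

## 5. Proof of the theorem

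### Sufficiency

Assume the inequalities (H). Let $V=\mathbb C^r$, choose generic flags $E^1,\dots,E^s$ in $V$, and write $\gamma^i=\gamma(\lambda^i)$. Define filtrations by
$$F^i_c=E^i_{\gamma^i_c}\quad(c\ge1),\qquad F^i_c=V\quad(c\le0).$$

Let $U\subseteq V$ have dimension $d\ge1$. Define $\mu^i\in\Lambda(d,r-d)$ by letting $\mu^i_1+1<\dots<\mu^i_d+d$ be the indices $j$ at which $\dim(U\cap E^i_j)$ jumps. Then $U\in\bigcap_i\Omega_{\mu^i}(E^i)$, so $S^{\mu^1}\cdots S^{\mu^s}\ne0$ by (K). For $c\ge1$ we have
$$\dim(F^i_c\cap U)=\#\{k:\ \mu^i_k+k\le\gamma^i_c\}=\#\{k:\ q-\lambda^i_{\mu^i_k+k}\ge c\}.$$
Summing over $c$ and $i$ gives
$$\delta(U)=(s-1)dq-\sum_{i=1}^s\sum_{k=1}^d\lambda^i_{\mu^i_k+k}. \tag{8}$$
So $\delta(U)\le0$ by (H). Lemma 1 now provides a filtration $A$ with $TA\subseteq A$.

Put $C^0=A$ and $C^i=F^i*C^{i-1}$. By (7), $[C^i:C^{i-1}]=\gamma^i$. Lemma 2, applied to $A\subseteq C^{i-1}\subseteq C^i$, shows that $\mathbf s_{[C^i:A]}$ occurs in $\mathbf s_{\gamma^i}\mathbf s_{[C^{i-1}:A]}$. The partition $[C^0:A]$ is empty, and all Littlewood–Richardson coefficients are nonnegative. Hence $\mathbf s_{[C^s:A]}$ occurs in $\mathbf s_{\gamma^1}\cdots\mathbf s_{\gamma^s}$.

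The parts of $[C^s:A]$ are at most $r$. There are at most $q$ of them, because $t^qC^s=TA\subseteq A$. By (LR), the product $S^{\lambda^1}\cdots S^{\lambda^s}$ contains a Schubert class with positive coefficient, so it is nonzero. ∎

### Necessity

Suppose that $S^{\lambda^1}\cdots S^{\lambda^s}\ne0$ and $S^{\mu^1}\cdots S^{\mu^s}\ne0$.

Suppose first that the second product is not of top degree. It is a nonnegative combination of Schubert classes, so by Pieri's rule (a special case of (LR)) it stays nonzero when multiplied by the Schubert divisor class $h$. The class $hS^{\mu^1}$ is a sum of classes obtained by lowering one entry of $\mu^1$ by $1$. We can therefore lower an entry of $\mu^1$ and keep the product nonzero. This does not increase the left side of (H). Repeating, we may assume that the product has top degree, that is,
$$\sum_i|\mu^i|=(s-1)d(r-d). \tag{9}$$

Choose generic flags $E^i$ in $\mathbb C^n$. By (K) there is a subspace $W\in\bigcap_i\Omega_{\lambda^i}(E^i)$. The flags $G^i$ induced on $W$ satisfy $G^i_a\subseteq E^i_{\lambda^i_a+a}$. The first part of (K) holds for all flags, so there is a subspace $U\subseteq W$ lying in $\bigcap_i\Omega_{\mu^i}(G^i)$. Then
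$$U\in\bigcap_i\Omega_{\kappa^i}(E^i)\subseteq Gr(d,n),\qquad\text{where }\kappa^i_k=\lambda^i_{\mu^i_k+k}+\mu^i_k .$$
Since the $E^i$ are generic, $S^{\kappa^1}\cdots S^{\kappa^s}\ne0$. The codimensions of the factors therefore sum to at most $d(n-d)$, which means that
$$\sum_i|\kappa^i|\ge(s-1)d(n-d).$$
Subtracting (9) gives (H). ∎

## 6. An example and two consequences

Nothing in this section is needed for the theorem.

**Example.** Take $r=2$, $q=s=3$ and $\lambda^i=(1,3)$ for all $i$. For a line $L\subset\mathbb C^2$ and $a\ge b$, write $(L;a,b)$ for the filtration with weight $a$ on $L$ and weight $b$ on any complement. Then $F^i=(L_i;2,0)$ for three distinct lines $L_i$.

One finds $TI=(L_3;1,-1)$, so $A^1=(L_3;1,0)$. Applying $F^1*$, $F^2*$, $F^3*$ in turn to $A^1$ gives
$$(L_1;2,1),\qquad(L_2;3,2),\qquad(L_3;4,3).$$
Hence $TA^1=A^1$, and the iteration stops. The types of these three filtrations over $A^1$ are $(1,1)$, $(2,1,1)$ and $(2,2,2)$. So $\mathbf s_{222}$ occurs in $\mathbf s_{11}^3$, and $(S^{(1,3)})^3\ne0$ on $Gr(2,5)$.

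Two well-known companions of the theorem also follow quickly.

**Corollary 1 (saturation [KT]).** *Let $N\ge1$. If $\mathbf s_{N\nu}$ occurs in $\mathbf s_{N\alpha}\mathbf s_{N\beta}$, then $\mathbf s_\nu$ occurs in $\mathbf s_\alpha\mathbf s_\beta$.*

*Proof.* We have $|\nu|=|\alpha|+|\beta|$. Choose $r$ and $q$ so that $\alpha,\beta,\nu$ have at most $r$ parts, each at most $q$. Put
$$\lambda^1_a=q-\alpha_a,\qquad\lambda^2_a=q-\beta_a,\qquad\lambda^3_a=\nu_{r+1-a}.$$
The coefficient of $\mathbf s_\nu$ in $\mathbf s_\alpha\mathbf s_\beta$ is the intersection number $\int S^{\lambda^1}S^{\lambda^2}S^{\lambda^3}$ [Fu, §9.4]. Scaling $\alpha,\beta,\nu$ and $q$ by $N$ multiplies both sides of each inequality (H) by $N$. It does not change the list of inequalities, which depends only on $r$ and $s$. ∎

**Corollary 2 (Belkale's shorter list [B1, B2]).** *In the theorem it suffices to impose (H) when $S^{\mu^1}\cdots S^{\mu^s}$ is the class of a point.*

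*Proof.* This is the usual Harder–Narasimhan argument. Suppose that $S^{\lambda^1}\cdots S^{\lambda^s}=0$, and keep the notation of the sufficiency proof. That proof shows that the maximum of $\delta$ is positive. Since
$$\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U'),$$
a sum of maximisers is a maximiser. So there is a maximiser $U$ containing all the others. Let $\mu^1,\dots,\mu^s$ be its positions relative to the flags $E^i$.

By (8), the inequality (H) for these $\mu^i$ fails. Also by (8), any subspace with the same dimension and positions is a maximiser, and hence equals $U$. Thus the open Schubert cells indexed by the $\mu^i$ meet in the single point $U$. For generic flags, the intersection of the open cells is transverse and is dense in the intersection of the Schubert varieties [Kl]. So $S^{\mu^1}\cdots S^{\mu^s}$ is the class of a point. ∎
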